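\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\TE}{\mathcal{T}_E^{\mathrm{rad}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of radial bounds for spherical maximal operators]{A short proof of the radial bounds for spherical maximal operators with fractal sets of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 28A80}
\keywords{Spherical maximal functions, radial functions, $L^p$ improving estimates, Legendre--Assouad function, Hardy's inequality}

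\begin{abstract}
We give short proofs of two theorems of Beltran, Roos and Seeger on the $L^p\to L^q$ bounds for spherical maximal operators acting on radial functions, with radii in an arbitrary set $E\subset[1,2]$. In the plane, one application each of H\"older's and Minkowski's inequalities reduces the description of the closure of the type set to integrating a negative power of the distance to $E$. In higher dimensions, the type set and all its endpoint cases are read off from a single Hardy inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and write $A_tf(x)$ for the mean value of $f$ on the sphere in $\R^d$ with center $x$ and radius $t$. To a nonempty set $E\subset[1,2]$ we attach the maximal operator and the radial type set
\[
M_Ef(x)=\sup_{t\in E}|A_tf(x)|,\qquad
\TE=\big\{(\tfrac1p,\tfrac1q)\in[0,1]^2: \|M_E\|_{L^p_\rad\to L^q}<\infty\big\}.
\]
Here $L^p_\rad$ consists of the functions in $L^p(\R^d)$ of the form $f(x)=f_0(|x|)$.

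For $E=[1,2]$ and general functions, the $L^p$ bounds are due to Stein \cite{Stein} and Bourgain \cite{Bourgain}, and the $L^p$ improving bounds to Schlag \cite{Schlag} and Schlag and Sogge \cite{SchlagSogge}. Fractal sets of radii are treated in \cite{SWW95,AHRS,RS}. The radial theory goes back to Leckband \cite{Leckband} and, for general $E$ and $p=q$, to Seeger, Wainger and Wright \cite{SWW97}. Beltran, Roos and Seeger \cite{BRS} determined $\TE$ for $d\ge3$, and its closure for $d=2$, for every $E$. Zhao \cite{Zhao} independently obtained the result for $d\ge3$, as well as the planar result for quasi-Assouad regular sets. The purpose of this note is to prove the two theorems of \cite{BRS} by a shorter and more elementary argument.

\subsubsection*{The case $d\ge3$}
We write $N(F,\delta)$ for the least cardinality of a cover of $F$ by intervals of length $\delta$, and
\[
\beta=\limsup_{\delta\to0}\frac{\log N(E,\delta)}{\log(1/\delta)}
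\]
for the upper Minkowski dimension of $E$. For $d\ge 2$ let $\Delta_\beta$ be the convex hull of
\[
P_1=(0,0),\quad P_2=(\tfrac{d-1}{d-1+\beta},\tfrac{d-1}{d-1+\beta}),\quad
P_3=(\tfrac{d(d-1)}{d^2-1+\beta},\tfrac{d-1}{d^2-1+\beta}).
\]

\begin{thm}[{\cite[Theorem 1.1]{BRS}, \cite{Zhao}}]\label{thm:high}
For $d\ge3$ the closure of $\TE$ is $\Delta_\beta$, and the set itself is as follows.
\begin{enumerate}[(i)]
\item For $\beta<1$ and $\delta^\beta N(E,\delta)$ bounded on $(0,1)$, it is $\Delta_\beta$.
\item For $\beta<1$ and $\delta^\beta N(E,\delta)$ unbounded on $(0,1)$, it is $\Delta_\beta\setminus[P_2,P_3]$.
\item For $\beta=1$, it consists of those $(\frac1p,\frac1q)\in\Delta_1$ for which $p>\frac d{d-1}$ or $\delta(\log\frac1\delta)^{q/d}N(E,\delta)$ is bounded on $(0,1)$.
\end{enumerate}
\end{thm}

\subsubsection*{The case $d=2$}
In the plane the answer also involves the \emph{Legendre--Assouad function}
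\begin{equation}\label{eq:nudef}
\nu^\sharp(\alpha)=\limsup_{\delta\to0}\frac{\log\sup_{\delta\le|J|\le1}|J|^{-\alpha}N(E\cap J,\delta)}{\log(1/\delta)},\qquad\alpha\in\R,
\end{equation}
where $J$ runs over subintervals of $[1,2]$. It was introduced in \cite{BRS}, and has since appeared in sharp local smoothing estimates \cite{BRRS} and power weight inequalities \cite{FRS}.

\begin{thm}[{\cite[Theorem 1.2]{BRS}}]\label{thm:two}
For $d=2$,
\[
\overline{\TE}=\big\{(\tfrac1p,\tfrac1q)\in\Delta_\beta:\ \tfrac1q\nu^\sharp(\tfrac q2-1)+\tfrac1p-\tfrac1q\le\tfrac12\big\},
\]
where $P_1$ is understood to belong to the right-hand side.
\end{thm}

\subsubsection*{The method}
In \cite{BRS} the circular maximal function is dominated by six one-dimensional maximal operators, which come in three pairs. Each pair is analyzed by its own decomposition, with a discretization of $E$ and convolution inequalities. One pair is handled with Littlewood--Paley theory. The argument in \cite{Zhao} likewise has three cases, each with several dyadic decompositions.

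We do not decompose the function or discretize the supremum. H\"older's inequality on the circle, weighted by a power of $\sin\theta$, bounds $|A_tf|^p$ by a positive integral operator applied to $|f|^p$. The supremum in $t$ can then be taken \emph{inside} the integral at no cost in the exponents, and it produces a negative power of the distance to $E$. By Minkowski's inequality it only remains to integrate this power. The result is a pair of geometric series, one for each fractal condition in Theorem~\ref{thm:two}. This is the whole proof of the planar upper bounds (Proposition~\ref{prop:two}).

For $d\ge3$ we observe that the three cases of Theorem~\ref{thm:high} are instances of one condition, \eqref{eq:W} below. It is the criterion of Muckenhoupt \cite{Muckenhoupt} and Bradley \cite{Bradley} for a weighted Hardy inequality.

The ingredients have precedents. Combining a weighted H\"older inequality with Minkowski's inequality is the classical Schur test argument. Pointwise domination of the full spherical maximal operator on radial functions by one-dimensional operators, including Hardy operators, is used in \cite{DMO,NRS}. The test functions in \S\ref{sec:nec} are variants of those in \cite{Stein,BRS,Zhao}, and the splitting in \S\ref{sec:high} is a variant of \cite[Lemma 3.1]{SWW97}. None of these results is assumed. Apart from elementary inequalities we use only the Marcinkiewicz interpolation theorem, once, and only for $d\ge3$.

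Part of the machinery in \cite{BRS} also serves to prove partial endpoint results in the plane \cite[Theorem 1.4]{BRS}. We do not address those.

\subsubsection*{Notation}
Constants implicit in $\lesssim$ and $\sim$ may depend on $d,p,q,E$ and on the auxiliary exponents $\alpha,\sigma,\eps$. We put $r=|x|$ and $F_\delta=\{u\in\R:\dist(u,F)<\delta\}$. A number is dyadic if it is an integer power of $2$. By positivity of $A_t$ we always take $f$ radial and nonnegative.

\subsubsection*{Structure of the paper}
\begin{itemize}
\item \S\ref{sec:prelim} collects elementary facts about covering numbers and spherical means.
\item \S\ref{sec:nec} contains the necessary conditions.
\item \S\ref{sec:high} completes the proof of Theorem~\ref{thm:high}.
\item \S\ref{sec:two}, which is independent of \S\ref{sec:high}, completes the proof of Theorem~\ref{thm:two}.
\end{itemize}

\section{Properties of \texorpdfstring{$\nu^\sharp$}{the Legendre--Assouad function} and of spherical means}\label{sec:prelim}

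Directly from \eqref{eq:nudef}, the function $\nu^\sharp$ is $1$-Lipschitz, it equals $\beta$ on $(-\infty,0]$, and for every $\eps>0$
\begin{equation}\label{eq:nu}
N(E\cap J,\delta)\lesssim|J|^\alpha\delta^{-\nu^\sharp(\alpha)-\eps},\qquad\delta\le|J|\le1.
\end{equation}
A maximal $\delta$-separated subset of a bounded set $F$ shows that $|F_\delta|\sim\delta N(F,\delta)$.

For finite $p,q$ put
\[
\kappa=q\big(\tfrac dp-d+1\big).
\]
Then $\Delta_\beta\setminus\{P_1\}$ is described by
\begin{equation}\label{eq:triangle}
1\le p\le q\le dp<\infty,\qquad\kappa\le1-\beta,
\end{equation}
and $[P_2,P_3]$ is the part where $\kappa=1-\beta$. The point $P_1$ trivially lies in $\TE$. For $d=2$ the inequality in Theorem~\ref{thm:two} reads
\begin{equation}\label{eq:second}
\tfrac\kappa2\le1-\nu^\sharp(\tfrac q2-1).
\end{equation}

Let $r>0$ and $t\in[1,2]$. Given $\theta\in(0,\pi)$, let $s$ be the third side of the triangle whose sides $r$ and $t$ enclose the angle $\theta$. Thus
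\[
s^2=r^2+t^2-2rt\cos\theta,\qquad s\dd s=rt\sin\theta\dd\theta,
\]
and polar coordinates on the sphere give (cf.\ \cite{Leckband})
\begin{equation}\label{eq:polar}
A_tf(x)=c_d\int_0^\pi f_0(s)(\sin\theta)^{d-2}\dd\theta
=\frac{c_d}{rt}\int_{|r-t|}^{r+t}f_0(s)(\sin\theta)^{d-3}s\dd s.
\end{equation}
By Fatou's lemma $A_tf$, and hence $M_Ef$, is lower semicontinuous for $x\neq0$. In particular $M_Ef$ is measurable.

\begin{lemma}\label{lem:heron}
Let $m=\min(r,s,t)$ and $h=\min(r+s-t,\ t-|r-s|)$. Then
\[
0<h\le m\qquad\text{and}\qquad\sin\theta\sim(1+r^{-1})\sqrt{mh}.
\]
\end{lemma}

\begin{proof}
List the sides as $m\le b\le c$. Then $h=m+b-c\in(0,m]$. By Heron's formula,
\[
(2rt\sin\theta)^2=(c+b+m)(c+b-m)(m+c-b)\,h\sim c\cdot c\cdot m\cdot h,
\]
because $0\le c-b\le m$. Finally $t\sim1$ and $c\sim1+r$.
\end{proof}

\begin{lemma}\label{lem:mink}
Let $1\le p\le q<\infty$. Suppose that $G,K\ge0$ are measurable and
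\[
G(r)^p\lesssim\int_0^\infty K(r,s)f_0(s)^ps^{d-1}\dd s,\qquad
\sup_{s>0}\int_0^\infty K(r,s)^{q/p}r^{d-1}\dd r\lesssim1.
\]
Then $\|G(|\cdot|)\|_q\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
This is Minkowski's integral inequality in $L^{q/p}(r^{d-1}\dd r)$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

Let $w(\delta)$ be the $L^{p'}$ norm of $|y|^{-1}$ on $\{y\in\R^d:\delta<|y|<1\}$. Integration in polar coordinates gives, for $0<\delta<\frac18$,
\begin{equation}\label{eq:w}
w(\delta)^q\sim
\begin{cases}
\delta^{-\kappa}&\text{if }\kappa>0,\\
(\log\frac1\delta)^{q/d}&\text{if }\kappa=0,\\
1&\text{if }\kappa<0.
\end{cases}
\end{equation}
The same holds for the norm taken over $\{2\delta<|y|<\frac12\}$. Consider the condition
\begin{equation}\label{eq:W}
\sup_{0<\delta<1}\delta N(E,\delta)\,w(\delta)^q<\infty,
\end{equation}
in which only small $\delta$ matter. By \eqref{eq:w} it implies $\kappa\le1-\beta$.

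\begin{lemma}\label{lem:nec1}
Let $d\ge2$ and $(\frac1p,\frac1q)\in\TE\setminus\{P_1\}$. Then $p\le q\le dp<\infty$ and \eqref{eq:W} holds. In particular $\TE\subset\Delta_\beta$.
\end{lemma}

\begin{proof}
If $f=\one_{\{|y|\le R+2\}}$, then $M_Ef=1$ for $|x|\le R$. Hence $R^{d/q}\lesssim R^{d/p}$ for large $R$, and so $p\le q$. If $t\in E$ and $f=\one_{\{||y|-t|\le\delta\}}$, then $A_tf=1$ for $|x|\le\delta$. Hence $\delta^{d/q}\lesssim\delta^{1/p}$ for small $\delta$, and so $q\le dp$. Since $P_1$ is excluded, both exponents are finite.

Now let $\delta<\frac18$ and $r\in E_\delta$, and pick $t\in E$ with $|r-t|<\delta$. For $2\delta<s<\frac12$ we have $m=s$ and $h=s-|r-t|\sim s$, so $\sin\theta\sim s$ by Lemma~\ref{lem:heron}. Thus \eqref{eq:polar} gives
\[
M_Ef(x)\gtrsim\int_{2\delta<|y|<1/2}f(y)|y|^{-1}\dd y,\qquad|x|\in E_\delta.
\]
Take the $L^q$ norm in $x$, and then the supremum over $\|f\|_p\le1$. We obtain $|E_\delta|^{1/q}w(\delta)\lesssim1$, which is \eqref{eq:W}.
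\end{proof}

\begin{lemma}\label{lem:nec2}
Let $d=2$ and $(\frac1p,\frac1q)\in\TE\setminus\{P_1\}$. Then \eqref{eq:second} holds.
\end{lemma}

\begin{proof}
Let $J=[u,u+R]\subset[1,2]$ and $\delta\le R$. Put $s_0=u+3R$ and $f=\one_{\{||y|-s_0|\le5\delta\}}$, so that $\|f\|_p\lesssim\delta^{1/p}$. The set $D=s_0-(E\cap J)_\delta$ lies in $[R,4R]$. For $r\in D$ pick $t\in E$ with $|r+t-s_0|<\delta$. If $\pi-\theta\le(\delta/R)^{1/2}$, then
\[
0\le r+t-s=\frac{2rt(1+\cos\theta)}{r+t+s}\le r(\pi-\theta)^2\le4\delta,
\]
and so $f_0(s)=1$. By \eqref{eq:polar}, $M_Ef(x)\gtrsim(\delta/R)^{1/2}$ whenever $|x|\in D$. These $x$ form a set of measure $\sim R\delta N(E\cap J,\delta)$. Therefore
\[
(\delta/R)^{q/2}R\delta N(E\cap J,\delta)\lesssim\delta^{q/p},\qquad\text{that is,}\qquad
R^{1-q/2}N(E\cap J,\delta)\lesssim\delta^{\kappa/2-1}.
\]
Now apply \eqref{eq:nudef}.
\end{proof}

\section{Estimates for \texorpdfstring{$d\ge3$}{higher dimensions}}\label{sec:high}

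The set $E$ enters only through the following case of Hardy's inequality \cite{Muckenhoupt,Bradley}. We include the standard level set proof (cf.\ \cite{Sawyer}).

\begin{lemma}\label{lem:hardy}
Let $1\le p\le q<\infty$ and $f\in L^p$, and put $H(u)=\int_{u<|y|<1}f(y)|y|^{-1}\dd y$ for $u\ge0$. If \eqref{eq:W} holds, then
\[
\int_\R H(\dist(r,E))^q\dd r\lesssim\|f\|_p^q.
\]
\end{lemma}

\begin{proof}
The function $H$ is continuous and nonincreasing, with values in $[0,\infty]$, and $H(1)=0$. For each integer $k$ with $2^k<H(0)$ choose $\delta_k\in(0,1)$ with $H(\delta_k)=2^k$. Let $f_k$ be the restriction of $f$ to $\{\delta_k<|y|<\delta_{k-1}\}$. These shells are disjoint, and by H\"older's inequality
\[
2^{k-1}=H(\delta_k)-H(\delta_{k-1})\le w(\delta_k)\|f_k\|_p.
\]
If $H(\dist(r,E))>2^k$, then $r\in E_{\delta_k}$. So the integral is at most a constant times
\[
\sum_k2^{kq}|E_{\delta_k}|\lesssim\sum_k|E_{\delta_k}|\,w(\delta_k)^q\|f_k\|_p^q
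\lesssim\sum_k\|f_k\|_p^q\le\|f\|_p^q.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:high}
Let $d\ge3$ and $1\le p\le q\le dp<\infty$. If \eqref{eq:W} holds, then $M_E$ is bounded from $L^p_\rad$ to $L^q$.
\end{proposition}

\begin{proof}
We have $\sin\theta\le\min(1,s)$, because $s\ge t\sin\theta$. For $r<\frac12$ we have $\frac12\le s\le\frac52$, and for $r\ge\frac12$ we have $s\le5r$. Hence \eqref{eq:polar} gives
\[
M_Ef(x)\lesssim\one_{\{r<1/2\}}\sup_{1\le t\le2}\frac1r\int_{t-r}^{t+r}f_0(s)\dd s
+\int_{s\ge1,\ |s-r|\le2}f_0(s)\dd s+H(\dist(r,E)).
\]

The third term vanishes for $r\ge3$ and is estimated by Lemma~\ref{lem:hardy}.

For the second term use H\"older's inequality and then Lemma~\ref{lem:mink} with $K(r,s)=s^{1-d}\one_{\{s\ge1,\,|s-r|\le2\}}$. The required integral is $O(s^{(d-1)(1-q/p)})$ with $s\ge1$, hence bounded.

The first term is treated as in \cite{BRS,Zhao}. By H\"older's inequality it is $O(|x|^{-1/p}\|f\|_p)$ for every $1\le p\le\infty$. This settles the case $q<dp$. It also shows that this sublinear operator maps $L^1_\rad$ to $L^{d,\infty}$ and $L^\infty_\rad$ to $L^\infty$. The Marcinkiewicz theorem then settles the case $q=dp$, $p>1$. The remaining pair $(p,q)=(1,d)$ has $\kappa=d>1$ and is excluded by \eqref{eq:W}.
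\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemma~\ref{lem:nec1} and Proposition~\ref{prop:high}, $\TE$ consists of $P_1$ and the points of \eqref{eq:triangle} that satisfy \eqref{eq:W}. By \eqref{eq:w} and the definition of $\beta$, condition \eqref{eq:W} holds whenever $\kappa<1-\beta$. On the edge $[P_2,P_3]$, where $\kappa=1-\beta$, it says that $\delta^\beta N(E,\delta)$ is bounded if $\beta<1$, and that $\delta(\log\frac1\delta)^{q/d}N(E,\delta)$ is bounded if $\beta=1$. In the latter case the edge lies on the line $p=\frac d{d-1}$. This proves all the assertions.
\end{proof}

\section{2-dimensional results}\label{sec:two}

Throughout this section $d=2$, so that $\frac\kappa2=\frac qp(1-\frac p2)$.

\subsection{The upper bounds}

\begin{proposition}\label{prop:two}
Let $1<p\le q<\infty$. Then $M_E$ is bounded from $L^p_\rad$ to $L^q$ in each of the following cases:
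\begin{enumerate}[(i)]
\item $p>2$ and $q<2p$;
\item $p\le2$, $\ \kappa<1-\beta$ and $\frac\kappa2<1-\nu^\sharp(\frac q2-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma>1-\frac p2$. Then $(\sin\theta)^{-(1-2\sigma)/(p-1)}$ is integrable on $(0,\pi)$, so \eqref{eq:polar} and H\"older's inequality give
\begin{equation}\label{eq:key}
A_tf(x)^p\lesssim\int_0^\pi f_0(s)^p(\sin\theta)^{1-2\sigma}\dd\theta
=\frac1{rt}\int_{|r-t|}^{r+t}f_0(s)^p(\sin\theta)^{-2\sigma}s\dd s.
\end{equation}

(i) Take $\sigma=0$. Lemma~\ref{lem:mink} applies to $M_Ef$ with $K(r,s)=r^{-1}\one_{\{|r-s|\le2\}}$, because
\[
\int_0^\infty K(r,s)^{q/p}r\dd r\le\int_0^4r^{1-q/p}\dd r<\infty.
\]

(ii) Here $\kappa\ge0$ and $\beta<1$. For a small $\eps>0$, define $\sigma>1-\frac p2$ by $\sigma\frac qp=\frac\kappa2+\eps$. Let
\[
\rho=\rho(r,s)=\min\big(\dist(r+s,E),\ \dist(|r-s|,E)\big).
\]
For every $t\in E$ and $|r-t|<s<r+t$ we have $\rho\le h\le m\le\min(r,2)$. So Lemma~\ref{lem:heron} gives $\sin\theta\gtrsim\rho$. If $r<\frac12$, then $m=r$ and it gives $\sin^2\theta\gtrsim\rho/r$. Thus \eqref{eq:key} yields
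\[
M_Ef(x)^p\lesssim\int_0^\infty K(r,s)f_0(s)^ps\dd s,\qquad
K(r,s)=
\begin{cases}
r^{-1}\rho^{-2\sigma}\one_{\{\rho\le2\}},&r\ge\frac12,\\[2pt]
r^{\sigma-1}\rho^{-\sigma}\one_{\{\rho\le r\}},&r<\frac12.
\end{cases}
\]
By Lemma~\ref{lem:mink} it remains to bound $\int_0^\infty K(r,s)^{q/p}r\dd r$ uniformly in $s$.

Fix $s$ and put $\alpha=\frac q2-1$. If $\rho(r,s)<\delta$, then there is $t\in E$ such that $r$ is within $\delta$ of one of the points $t-s$, $s-t$, $s+t$, and this $t$ satisfies $|t-s|<r+\delta$. Consequently
\begin{alignat}{2}
|\{r:\rho<\delta\}|&\le3|E_\delta|\lesssim\delta^{1-\beta-\eps},&\qquad&\delta\le4,\label{eq:level1}\\
|\{r<R:\rho<\delta\}|&\le3\big|(E\cap[s-2R,s+2R])_\delta\big|
\lesssim R^\alpha\delta^{1-\nu^\sharp(\alpha)-\eps},&&\delta\le R\le1.\label{eq:level2}
\end{alignat}
In \eqref{eq:level2} we applied \eqref{eq:nu} to four intervals of length $R$. By \eqref{eq:level1}, the set where $\rho=0$ is null for small $\eps$.

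We now sum over the sets where $\frac\delta2\le\rho<\delta$ and, for $r<\frac12$, also $\frac R2\le r<R$, with $\delta$ and $R$ dyadic. Since $q\ge p$, \eqref{eq:level1} gives
\[
\int_{1/2}^\infty K(r,s)^{q/p}r\dd r\lesssim\int_{\rho\le2}\rho^{-\kappa-2\eps}\dd r
\lesssim\sum_{\delta\le4}\delta^{1-\beta-\kappa-3\eps}.
\]
Since $(\sigma-1)\frac qp+1=\eps-\alpha$, \eqref{eq:level2} gives
\[
\int_0^{1/2}K(r,s)^{q/p}r\dd r=\int_{\rho\le r<1/2}r^{\eps-\alpha}\rho^{-\kappa/2-\eps}\dd r
\lesssim\sum_{\delta\le R\le1/2}R^\eps\,\delta^{1-\nu^\sharp(\alpha)-\kappa/2-2\eps}.
\]
By the two strict inequalities in (ii), both series converge when $\eps$ is small.
\end{proof}

\begin{remarka}
Lemma~\ref{lem:mink} tests a positive operator acting on $f_0^p$ against point masses in $s$. The examples in \S\ref{sec:nec} are also essentially concentrated near a single value of $s$. This explains why so crude an argument reaches the sharp exponents.
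\end{remarka}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $\mathcal R$ be the set on the right-hand side of the theorem. It is closed, since $\nu^\sharp$ is continuous, and it contains $\TE$ by Lemmas~\ref{lem:nec1} and~\ref{lem:nec2}. Hence $\overline{\TE}\subset\mathcal R$.

Conversely, $P_1\in\TE$, and every other point $(\frac1p,\frac1q)\in\mathcal R$ satisfies \eqref{eq:triangle} and \eqref{eq:second}. We approximate such a point by points of $\TE$.

Suppose that $p<q$, and let $p<\tilde p<q$. Then $q<2\tilde p$. Passing from $p$ to $\tilde p$ strictly decreases $\kappa$ and leaves $\nu^\sharp(\frac q2-1)$ unchanged. So Proposition~\ref{prop:two} applies to $(\tilde p,q)$.

Suppose that $p=q$, so that $\kappa=2-p\le1-\beta$, and let $\tilde p>p$. If $\tilde p>2$, part (i) of the proposition applies to $(\tilde p,\tilde p)$. If $\tilde p\le2$, then $0\le2-\tilde p<1-\beta$ and $\nu^\sharp(\frac{\tilde p}2-1)=\beta$, so part (ii) applies.

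In both cases, letting $\tilde p$ decrease to $p$ shows that $(\frac1p,\frac1q)\in\overline{\TE}$.\qed

\begin{thebibliography}{99}

\bibitem{AHRS} T. C. Anderson, K. Hughes, J. Roos and A. Seeger, \emph{$L^p\to L^q$ bounds for spherical maximal operators}, Math. Z. \textbf{297} (2021), 1057--1074.

\bibitem{BRRS} D. Beltran, J. Roos, A. Rutar and A. Seeger, \emph{A fractal local smoothing problem for the wave equation}, arXiv:2501.12805.

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{Spherical maximal operators with fractal sets of dilations on radial functions}, arXiv:2412.09390.

\bibitem{Bourgain} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{Bradley} J. S. Bradley, \emph{Hardy inequalities with mixed norms}, Canad. Math. Bull. \textbf{21} (1978), 405--408.

\bibitem{DMO} J. Duoandikoetxea, A. Moyua and O. Oruetxebarria, \emph{The spherical maximal operator on radial functions}, J. Math. Anal. Appl. \textbf{387} (2012), 655--666.

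\bibitem{FRS} M. Fraccaroli, J. Roos and A. Seeger, \emph{Power weight inequalities for spherical maximal functions}, arXiv:2602.17613.

\bibitem{Leckband} M. Leckband, \emph{A note on the spherical maximal operator for radial functions}, Proc. Amer. Math. Soc. \textbf{100} (1987), 635--640.

\bibitem{Muckenhoupt} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{NRS} A. Nowak, L. Roncal and T. Z. Szarek, \emph{Endpoint estimates and optimality for the generalized spherical maximal operator on radial functions}, arXiv:2201.00327.

\bibitem{RS} J. Roos and A. Seeger, \emph{Spherical maximal functions and fractal dimensions of dilation sets}, Amer. J. Math. \textbf{145} (2023), 1077--1110.

\bibitem{Sawyer} E. Sawyer, \emph{Weighted Lebesgue and Lorentz norm inequalities for the Hardy operator}, Trans. Amer. Math. Soc. \textbf{281} (1984), 329--337.

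\bibitem{Schlag} W. Schlag, \emph{A generalization of Bourgain's circular maximal theorem}, J. Amer. Math. Soc. \textbf{10} (1997), 103--122.

\bibitem{SchlagSogge} W. Schlag and C. D. Sogge, \emph{Local smoothing estimates related to the circular maximal theorem}, Math. Res. Lett. \textbf{4} (1997), 1--15.

\bibitem{SWW95} A. Seeger, S. Wainger and J. Wright, \emph{Pointwise convergence of spherical means}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 115--124.

\bibitem{SWW97} A. Seeger, S. Wainger and J. Wright, \emph{Spherical maximal operators on radial functions}, Math. Nachr. \textbf{187} (1997), 241--265.

\bibitem{Stein} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{Zhao} S. Zhao, \emph{$L^p$-improving bounds for spherical maximal operators over restricted dilation sets: radial improvement}, arXiv:2412.09882.

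\end{thebibliography}

\end{document}
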